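\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Splitting the equator]{Splitting the equator for the prescribed scalar curvature problem on $\mathbb S^N$: the optimal range of flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the prescribed scalar curvature equation on $\mathbb S^N$ for a rotationally symmetric curvature with a local maximum of order $m$ between the poles. Solutions with bubbles on two merging circles were known for $N\ge5$ and $2\le m<N-2$, provided that $m$ exceeds roughly $(N-2)/2$. We construct solutions with any number of circles for all $0<m<N-2$ if $N\ge4$, and for $1/2\le m<1$ if $N=3$, and we show that these ranges are optimal. The circles form a central configuration. For two circles and $N\ge4$ we also replace the power expansion of the curvature by a sharp one-sided condition. The proofs combine a finite dimensional reduction with Pohozaev identities.
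\end{abstract}

\maketitle

\section{Introduction}

Let $(\mathbb S^N,g)$ be the round sphere, $N\ge3$, and let $p=\frac{N+2}{N-2}$. Up to a dimensional constant, the metric $v^{4/(N-2)}g$ has scalar curvature $\tilde K$ exactly when
\[
\Delta_{\mathbb S^N}v-\tfrac{N(N-2)}4v+\tilde Kv^p=0,\qquad v>0 .
\]
The identities of Kazdan and Warner \cite{KW} show that this equation is not always solvable. If $\tilde K$ is rotationally symmetric, stereographic projection from a pole turns it into
\begin{equation}\label{eq}
-\Delta u=K(|y|)u^p,\quad u>0\quad\text{in }\R^N,\qquad u\in D^{1,2}(\R^N).
\end{equation}
Throughout, $K$ is bounded and measurable, and it is continuous and positive at some $r_0>0$. After scaling, $r_0=K(r_0)=1$. For $K\equiv1$ the solutions are the Aubin--Talenti bubbles
\[
U_{x,\e}(y)=\alpha\Big(\frac{\e}{\e^2+|y-x|^2}\Big)^{\frac{N-2}2},\qquad \alpha=[N(N-2)]^{\frac{N-2}4}.
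\]

Wei and Yan \cite{WY} considered the case
\begin{equation}\label{old}
K(r)=1-c_0|r-1|^m+O(|r-1|^{m+\sigma}),\qquad c_0,\sigma>0,\quad 2\le m<N-2.
\end{equation}
For every large $k$ they found a solution with $k$ bubbles along an equator of the sphere $|y|=1$. Solutions with bubbles on two orthogonal equators were built in \cite{GMPY}, and weaker symmetries were treated in \cite{PWW}. Ji and Pu \cite{JP} recently gave, for $N\ge4$, a curvature of flatness order $m=N-2$ with only finitely many solutions. Their introduction also surveys what is known without symmetry.

Duan, Musso and Wei \cite{DMW} doubled the equator: their solutions have $2k$ bubbles on two parallel circles that merge as $k\to\infty$. They assume \eqref{old} and, for $N\ge7$, also $m>\frac{N-2}2$. Gao, Guo and Hu \cite{GGH} extended the construction to polyharmonic operators. For the Laplacian their lower bound on $m$ is slightly better, but still exceeds $\frac{N-3}2$. In particular, these results do not cover a nondegenerate maximum when $N\ge7$. Configurations with many parallel circles occur for sign-changing solutions of the Yamabe equation \cite{MM} and for ancient Yamabe flows \cite{CKM}.

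The aim of this paper is to determine when the equator can be doubled, or split into any number of circles. We use either of the following assumptions.

\smallskip
\noindent$(\mathbf H_m)$\quad $K(r)=1-(c_0+o(1))|r-1|^m$ as $r\to1$, with $c_0,m>0$.

\smallskip
\noindent$(\mathbf H_*)$\quad $K$ is $C^1$ in a punctured neighbourhood of $1$, and $\displaystyle\lim_{r\to1}\frac{(1-r)K'(r)}{|r-1|^{N-2}}=+\infty$.

\smallskip
Write $y=(y',y'')\in\R^2\times\R^{N-2}$ and $e_j=(\cos\frac{2\pi j}k,\sin\frac{2\pi j}k)$. Fix $L\ge1$. Given radii $r_l$, scales $\e_l$ and heights $h_l\in\R^{N-2}$, put
\begin{equation}\label{W}
x_{lj}=r_l\big(\sqrt{1-|h_l|^2}\,e_j,\ h_l\big),\qquad W=\sum_{l=1}^L\sum_{j=0}^{k-1}U_{x_{lj},\e_l}.
\end{equation}
We write $W_{r,h,\e}$ if all $r_l=r$ and all $\e_l=\e$. An \emph{$L$-fold family} is a sequence of solutions $u_k$ of \eqref{eq}, with $k\to\infty$, such that
\[
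\sup_{\R^N}\Big|\frac{u_k}{W_{r,h,\e}}-1\Big|\to0
\]
for parameters, depending on $k$, with $r\to1$, $k\e\to0$, $|h_l|\le\frac12$ and $|h_l-h_{l'}|\ge4/k$ for $l\ne l'$. Such solutions are non-radial, and their energy tends to infinity. Set
\[
S_k=\sum_{j=1}^{k-1}|e_j-e_0|^{2-N},\qquad I=\int_\R\frac{dt}{(1+t^2)^{N/2}},\qquad b_k=\Big(\frac{kI}{\pi S_k}\Big)^{\frac1{N-1}}.
\]
For $N\ge4$ we have $S_k\asymp k^{N-2}$ and $b_k\asymp k^{-\frac{N-3}{N-1}}$. For $N=3$ we have $S_k\asymp k\log k$ and $b_k\asymp(\log k)^{-1/2}$.

The heights will be governed by the function
\[
\cE(\eta)=\frac12\sum_l|\eta_l|^2+\sum_{l<l'}V(|\eta_l-\eta_{l'}|),\qquad V'(t)=-t^{2-N},
\]
of $L$ distinct points $\eta_l\in\R^{N-2}$. Its critical points are the \emph{central configurations}
\[
\eta_l=\sum_{l'\ne l}\frac{\eta_l-\eta_{l'}}{|\eta_l-\eta_{l'}|^{N-1}}.
\]
For a central configuration $\eta^*$, let $\Gamma$ be the group of those $g\in O(N-2)$ that permute its points, $g\eta^*_l=\eta^*_{g(l)}$. Let $\cF$ be the space of all $\eta$ with $g\eta_l=\eta_{g(l)}$ for every $g\in\Gamma$. We call $\eta^*$ \emph{admissible} if the kernel of the Hessian of $\cE|_\cF$ at $\eta^*$ contains only infinitesimal rotations $(A\eta_l^*)_l$, with $A$ antisymmetric. There are two basic examples.
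\begin{itemize}
\item For every $N$ and $L$, the function $\cE$ is proper and has positive definite Hessian on ordered configurations of the $y_3$-axis. Its minimizer there, the analogue of Moulton's configuration \cite{Mo}, is admissible. It gives $L$ parallel circles in $\R^3$, and solutions that are even in $y_3$ and radial in $(y_4,\dots,y_N)$.
\item For $N\ge4$, a regular $L$-gon of suitable radius is admissible, because $\cF=\R\eta^*$ and $\cE$ has positive second derivative along this ray.
\end{itemize}

Our main results are the following.

\begin{theorem}\label{T1}
Let $\eta^*$ be admissible. Assume $(\mathbf H_m)$ with
\begin{equation}\label{range}
0<m<N-2\quad\text{if }N\ge4,\qquad \tfrac12\le m<1\quad\text{if }N=3.
\end{equation}
Then for every large $k$ problem \eqref{eq} has a solution $u_k=(1+o(1))W_{1,h,\e}$, uniformly in $\R^N$, where
\[
\e=\Lambda S_k^{-\frac1{N-2-m}},\qquad h=b_k(\eta^*+o(1)),
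\]
and $\Lambda>0$ depends only on $N,m,c_0$. This solution is invariant under the dihedral group $D_k$ acting on $y'$ and under $\Gamma$ acting on $y''$.
\end{theorem}

For $L=2$ the heights are $\pm(2^{-\frac{N-2}{N-1}}+o(1))b_k$. These are the solutions of \cite{DMW}, now in the whole range, and our uniform relative estimate implies the weighted estimate stated there. For $L=1$ the theorem extends \cite{WY} to $m<2$ and to $N=3,4$.

When all circles play the same role, no expansion of $K$ is needed.

\begin{theorem}\label{T2}
Let $N\ge4$, and let $\eta^*$ be admissible with $\Gamma$ transitive on its points; this includes $L=1$, the doubling $L=2$, and the regular polygons. Assume $(\mathbf H_*)$ and, if $N=4$, that $K$ is H\"older continuous at $1$. Then there is a $D_k\times\Gamma$-invariant $L$-fold family, defined for all large $k$, with $h=b_k(\eta^*+o(1))$.
\end{theorem}

Both theorems are sharp.

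\begin{theorem}\label{T3}
Let $N\ge3$ and $K\ge0$, and suppose that an $L$-fold family exists for some $L\ge1$.
\begin{enumerate}
\item[(i)] If its parameters satisfy $r=1+O(\e)$, then $K(t)-1$ is not $O(|t-1|^{N-2})$ as $t\to1$. If moreover $(\mathbf H_m)$ holds, then $m$ satisfies \eqref{range}.
\item[(ii)] If $K$ is $C^1$ near $1$ and $|K'(t)|\asymp|t-1|^{m-1}$ for some real $m\ge1$, then $m<N-2$ and $K$ has a local maximum at $1$.
\end{enumerate}
\end{theorem}

By (ii) with $m=N-2$, the limit $+\infty$ in $(\mathbf H_*)$ cannot be replaced by any positive constant. Theorems \ref{T1} and \ref{T3} also give a complete answer for smooth curvatures of finite type.

\begin{corollary}
Let $K\ge0$ be smooth near $1$, let $K^{(m)}(1)$ be its first nonzero derivative there, and let $L\ge1$. An $L$-fold family exists if and only if $m$ is even, $m<N-2$ and $K^{(m)}(1)<0$.
\end{corollary}

\begin{remark}
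The number $L$ is fixed and $K$ is radial throughout. We do not know whether $(\mathbf H_*)$ can be weakened to $(1-K(r))/|r-1|^{N-2}\to+\infty$.
\end{remark}

We now describe the method. As in \cite{WY}, the number of bubbles is the large parameter. The heights enter the energy only at relative order $b_k^2$. An energy expansion therefore needs the correction $\phi=u-W$ to be very small, and this is what restricts $m$ in \cite{DMW}. We never use more than $\phi=o(W)$, a form of estimate that also appears in \cite{CKM}. Following an idea of Peng, Wang and Yan \cite{PWY}, see also \cite{PWW}, we obtain the reduced equations from Pohozaev identities.

The new point is the identity for the heights (Lemma \ref{Lh}). It uses a vector field that is tangent to all spheres $|y|=\mathrm{const}$, so that $K$ is not differentiated. The field is an exact rotation near each bubble, so that the bubble cores contribute no error. Its strain between neighbouring bubbles is $O(b_k)$, which supplies the small factor that would otherwise have to come from $\phi$.

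\medskip
\noindent{\bf Structure of the paper.} Section \ref{S2} contains the reduction, and Section \ref{S3} the proofs of the theorems. The Pohozaev expansions are derived in Appendix \ref{AA}, and the estimates on $W$ in Appendix \ref{AB}.

\medskip
\noindent{\bf Notation.} We put $s=N-2$, $2^*=p+1$, $b=b_k$, $U=U_{0,1}$, $\kappa(y)=1-K(|y|)$ and $G=(-\Delta)^{-1}$. An index $i=(l,j)$ labels a centre $x_i$, its scale $\e_i$, its bubble $U_i$ and the ball $B_i=B(x_i,1/k)$. A single index $l$ stands for $(l,0)$. We set $n_i=x_i/|x_i|$ and $\rho(y)=\min_i|y-x_i|$. Constants in $\lesssim$ and $\asymp$ do not depend on $k$, and $o(1)$ refers to $k\to\infty$.

\section{Finite dimensional reduction}\label{S2}

We consider sequences of parameters in \eqref{W} that satisfy, for some reference scale $\e$,

\smallskip
\noindent(A)\quad $r_l\to1$, $\e_l\asymp\e$, $|h_l|\le\frac12$, distinct centres are at least $3/k$ apart, and $\gamma\to0$, where
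\[
\gamma=k^2\e\quad(N=3),\qquad\gamma=k\e\sqrt{\log k}\quad(N=4),\qquad\gamma=k\e\quad(N\ge5).
\]
For the heights we also need

\smallskip
\noindent(B)\quad $r_l-r_{l'}=O(\e)$, and $h=b\eta$ with $|\eta_l|\lesssim1$ and $|\eta_l-\eta_{l'}|\gtrsim1$ for $l\ne l'$.

\smallskip
\noindent Our estimates hold along every such sequence. They are therefore uniform on the parameter sets of Section \ref{S3}.

Let $\|\phi\|_*=\sup|\phi|/W$. We call a sequence $f$ \emph{negligible} if $|f|\lesssim W^p$ and $\sup_{\rho\le T\e}|f|/W^p\to0$ for every fixed $T$. By Lemma \ref{LG},
\begin{equation}\label{G}
\|G(W^p)\|_*\lesssim1,\qquad\|Gf\|_*\to0\quad\text{if $f$ is negligible}.
\end{equation}
On $B(x_i,T\e)$ we have $K\to1$ and $W/U_i\to1$ by Lemma \ref{LW}. Hence $KW^p-\sum_iU_i^p$ is negligible. We say that $u$ is \emph{close to $W$} if $\|u-W\|_*\to0$ and
\[
E(u):=-\Delta u-Ku^p
\]
is negligible. By Lemma \ref{Lgrad}, $\e_i^{s/2}u(x_i+\e_iz)$ then tends to $U$ in $C^1_{\rm loc}$.

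Let $Z_0=z\cdot\nabla U+\frac s2U$ and $Z_a=\partial_aU$. These $N+1$ functions span the kernel of $\Delta+pU^{p-1}$ in $D^{1,2}(\R^N)$; see \cite{Re,BE}. For $a\in\{0,1,3,\dots,N\}$ put $\psi_a=\one_{|z|\le1}U^{p-1}Z_a$. By parity, $\int\psi_aZ_{a'}=0$ for $a\ne a'$, while $d_a:=\int\psi_aZ_a>0$. Let $\Psi_{la}$ be the sum of the $k$ rotated copies of $\e_l^{-(N+2)/2}\psi_a((y-x_l)/\e_l)$. Then $|\Psi_{la}|\lesssim W^p$. Let $\cX$ be the space of continuous $D_k$-invariant functions with $\|\phi\|_*<\infty$, and let
\[
\mathbb E=\Big\{\phi\in\cX:\int\phi\,\Psi_{la}=0\ \text{ for all }l,a\Big\}.
\]

\begin{lemma}\label{Llin}
Assume {\rm(A)}. For large $k$ the map
\[
(\phi,c)\mapsto\phi-G(pKW^{p-1}\phi)-\sum c_{la}G\Psi_{la}
\]
is an isomorphism from $\mathbb E\times\R^{NL}$ onto $\cX$, with uniformly bounded inverse.
\end{lemma}

\begin{proof}
For fixed $k$, the operator $\phi\mapsto G(pKW^{p-1}\phi)$ is compact on $\cX$, because $W^p=O(|y|^{-N-2})$. Also $\mathbb E$ has codimension $NL$. So the map is Fredholm of index zero, and an a priori bound suffices.

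Suppose that $\|\phi\|_*+|c|=1$ and that the image $g$ satisfies $\|g\|_*\to0$. Then $\phi-g=Gf$, where $f=pKW^{p-1}\phi+\sum c_{la}\Psi_{la}=O(W^p)$. Fix $l$. By elliptic estimates, along a subsequence $c$ converges and $\e_l^{s/2}\phi(x_l+\e_lz)$ converges locally uniformly to a function $\phi_\infty$ with
\[
|\phi_\infty|\le U,\qquad-\Delta\phi_\infty-pU^{p-1}\phi_\infty=\sum_a(\lim c_{la})\psi_a .
\]
Testing with $Z_a$ gives $c_{la}\to0$. Hence $\phi_\infty$ is a combination of $Z_0,\dots,Z_N$. It is even in $z_2$ and orthogonal to every $\psi_a$, so it vanishes. This holds for each $l$, so $c\to0$ and $f$ is negligible. By \eqref{G}, $\|\phi\|_*\to0$, a contradiction.
\end{proof}

We call the parameters \emph{symmetric} if $r_l$ and $\e_l$ are constant on the orbits of $\Gamma$ and $h\in\cF$.

\begin{proposition}\label{Pred}
Assume {\rm(A)}. For large $k$ there are $\phi\in\mathbb E$ and $c\in\R^{NL}$, depending continuously on the parameters, such that $\|\phi\|_*+|c|\to0$ and $u=W+\phi$ solves
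\begin{equation}\label{proj}
E(u)=\sum c_{la}\Psi_{la}.
\end{equation}
In particular $u$ is positive and close to $W$. If the parameters are symmetric, $u$ is $\Gamma$-invariant.
\end{proposition}

\begin{proof}
Equation \eqref{proj} says that the image of $(\phi,c)$ in Lemma \ref{Llin} equals
\[
G\Big(KW^p-\sum_iU_i^p\Big)+G\mathbf N(\phi),\qquad\mathbf N(\phi)=K\big[(W+\phi)^p-W^p-pW^{p-1}\phi\big].
\]
The first term is $o(1)$ in $\cX$. If $\|\phi_1\|_*,\|\phi_2\|_*\le\frac12$, then Taylor's formula and \eqref{G} give
\[
\|G\mathbf N(\phi_1)-G\mathbf N(\phi_2)\|_*\lesssim(\|\phi_1\|_*+\|\phi_2\|_*)\|\phi_1-\phi_2\|_* .
\]
So there is a unique solution in a small fixed ball, and it is $o(1)$. For fixed $k$ the norms belonging to different parameters are equivalent, and the operators and constraints vary continuously. Thus the solution is continuous in the parameters. Its $\Gamma$-invariance follows from uniqueness.
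\end{proof}

Lemma \ref{Lgrad} shows that $u\in D^{1,2}(\R^N)$, so it remains to make $c$ vanish. For a conformal Killing field $Y$, set
\[
\cD_Yu=Y\cdot\nabla u+\frac{\dv Y}{2^*}u,\qquad P_i[Y]=\int_{B_i}E(u)\,\cD_Yu .
\]
For $v\in\R^{N-2}$ consider the rotation field $X^v(y)=(-(v\cdot y'')e_0,\ y_1v)$, and define $\mathbf P_l\in\R^{N-2}$ by $\mathbf P_l\cdot v=P_l[X^v]$. For symmetric parameters, $\mathbf P=(\mathbf P_l)_l$ lies in $\cF$.

Let $\cF_0$ be the orthogonal complement in $\cF$ of the kernel of the Hessian of $\cE|_\cF$ at $\eta^*$, and let $\Pi$ be the orthogonal projection onto $\cF_0$. Then $\eta^*$ is a nondegenerate zero of $\Pi\nabla\cE$ on $\eta^*+\cF_0$.

We say that a sequence of fields $Y$ has \emph{profile} $\tilde Y$ at $x_l$ if $\e_l^{-1}Y(x_l+\e_lz)\to\tilde Y(z)$ in $C^1(\{|z|\le1\})$.

\begin{proposition}\label{Pc}
Let $\eta^*$ be admissible. Assume {\rm(A)} and {\rm(B)}, with symmetric parameters, $\eta\to\eta^*$ and $\e_l/\e_1\to1$. Suppose that $\Pi\mathbf P=0$, and that for each $l$ we have $P_l[Y_l^0]=P_l[Y_l^1]=0$ for some fields with profiles $z$ and $(1,0,\dots,0)$ at $x_l$. Then $c=0$ for large $k$.
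\end{proposition}

\begin{proof}
If $Y$ has profile $\tilde Y$, then \eqref{proj} gives
\[
P_l[Y]=\sum_ac_{la}\int\psi_a\,\cD_{\tilde Y}U+o(|c|).
\]
Hence $c_{l0},c_{l1}=o(|c|)$. The field $\e_lX^v$ has profile $(0,v)$. So, with $c_l''=(c_{l3},\dots,c_{lN})$, we have $\e_1\mathbf P_l=d_1c_l''+o(|c|)$. By admissibility, $\e_1\mathbf P=A\eta^*$ for an antisymmetric $A$, which we may choose with $|A|\lesssim|c|$.

The field $R=(0,Ay'')$ satisfies $\sum_lP_l[R]=0$ by \eqref{glob}. After rescaling at $x_l$, the field $\e_1R/b$ equals $(0,A\eta_l^*)+o(|A|)$. Therefore $\sum_lc_l''\cdot A\eta^*_l=o(|c|^2)$, that is, $|A\eta^*|^2=o(|c|^2)$. We conclude that $|c|=o(|c|)$, so $c=0$.
\end{proof}

\section{Proof of the main theorems}\label{S3}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\e=S_k^{-1/(s-m)}$, so that $\e^sS_k=\e^m$. If $N\ge4$, then $k\e\asymp k^{-m/(s-m)}$. If $N=3$, then $\gamma\asymp k^2(k\log k)^{-1/(1-m)}$. In both cases \eqref{range} gives $\gamma\to0$.

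Let $A_0,f_0,f_1$ be as in Lemmas \ref{Lb} and \ref{LK}, and put $\Lambda=(f_0(0)/A_0)^{1/(s-m)}$. Take
\[
\e_l=\lambda_l\e,\qquad r_l=1+\tau_l\e_l,\qquad h=b\eta,
\]
where $\tau,\lambda$ are constant on the orbits of $\Gamma$ and $\eta\in\eta^*+\cF_0$. Let $(\tau,\lambda,\eta)$ range over a small fixed closed ball $\mathcal O$ centred at $(0,\Lambda,\eta^*)$. Then (A) and (B) hold. With one index $l$ from each orbit, define
\[
\mathcal P_k=\e^{-m}\Big(P_l[\e_ln_l],\ \ P_l[y-x_l],\ \ (A_0b)^{-1}\Pi\mathbf P\Big).
\]
By Lemmas \ref{Lb}, \ref{LK} and \ref{Lh}, the continuous maps $\mathcal P_k$ converge uniformly on $\mathcal O$ to
\[
\mathcal P=\Big(-\lambda_l^mf_1(\tau_l),\ \ A_0\lambda_l^s-\lambda_l^mf_0(\tau_l),\ \ \Pi\Big[\lambda_l^s\eta_l-\sum_{l'\ne l}(\lambda_l\lambda_{l'})^{s/2}\frac{\eta_l-\eta_{l'}}{|\eta_l-\eta_{l'}|^{N-1}}\Big]_l\Big).
\]

For $\theta\in[0,1]$, replace $\tau$ by $\theta\tau$ in the second group, and $\lambda$ by $\Lambda+\theta(\lambda-\Lambda)$ in the third. At a zero of the resulting map, the first group forces $\tau=0$, because $\tau f_1(\tau)>0$ for $\tau\ne0$. The second group then forces $\lambda_l=\Lambda$. The third becomes $\Lambda^s\Pi\nabla\cE(\eta)=0$ and forces $\eta=\eta^*$. For $\theta=0$, the first group may be deformed linearly to $-\tau$, which leaves a product of maps of degree $\pm1$.

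So $\mathcal P$ has degree $\pm1$ on $\mathcal O$, and its only zero is the centre. For large $k$, the map $\mathcal P_k$ therefore has a zero, and these zeros tend to $(0,\Lambda,\eta^*)$. Proposition \ref{Pc} shows that the corresponding $u$ solves \eqref{eq}. Finally, replacing $(r_l,\e_l)$ by $(1,\Lambda\e)$ changes each bubble by a uniform factor $1+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take all $r_l=r$, all $\e_l=\e$, and $h=b\eta$ with $\eta$ in a small fixed closed ball of $\eta^*+\cF_0$ centred at $\eta^*$. By transitivity it is enough to consider one centre $x=x_1$; we drop its index from $P$, $B$ and $n$.

Fix $\delta_*>0$ such that $(1-t)K'(t)\ge|t-1|^s$ for $0<|t-1|\le\delta_*$, and put
\[
M(\e)=\inf\{(1-t)K'(t):\e/4\le|t-1|\le\delta_*\}.
\]
By $(\mathbf H_*)$, $M(\e)/\e^s\to\infty$ as $\e\to0$. Let
\[
\delta=k^{-\frac1{2N}},\qquad\omega=\sup_{|t-1|\le2\delta}|1-K(t)|,\qquad\e_+=k^{-1}\omega^{\frac1{2s}},
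\]
and choose $0<\e_-<\e_+$ with $M(\e_-)\ge k^{2s+3}\e_-^s$. We let $|r-1|\le\delta$ and $\e_-\le\e\le\e_+$. Since $\omega\to0$, and $\omega^{1/2}\log k\to0$ if $N=4$, conditions (A) and (B) hold. We now find a sign on each face of this rectangle.

\emph{The faces $r=1\pm\delta$.} By symmetry and \eqref{glob}, $LkP[y]=\int\kappa u^p\cD_yu$. Let $\xi(|y|)$ be a cut-off equal to $1$ for $||y|-r|\le\delta/4$ and to $0$ for $||y|-r|\ge\delta/2$. We integrate the part containing $\kappa\xi$ by parts. Where $\xi\ne1$ we have $\rho\ge\delta/4$ and $|\cD_yu|\lesssim W/\delta$. Thus
\[
LkP[y]=\frac1{2^*}\int\xi\,|y|K'(|y|)u^{2^*}+O\Big(\delta^{-1}\int_{\rho\ge\delta/4}W^{2^*}\Big).
\]
Since $W\lesssim k\e^{s/2}\rho^{-s}\lesssim\rho^{-s}$, the error is $O(\delta^{-N-2})$. The main term has the sign of $1-r$ and size $\gtrsim k\delta^{s-1}$. As $k\delta^{2N-1}\to\infty$, the quantity $P[y]$ has the sign of $1-r$.

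\emph{The face $\e=\e_+$.} By \eqref{loc}, \eqref{dom} and Lemma \ref{Lb},
\[
P[y-x]=O(\omega)+(A_0+o(1))\e^sS_k>0,
\]
because $\e_+^sS_k\asymp\omega^{1/2}$.

\emph{The face $\e=\e_-$.} We use the Kazdan--Warner field $Y=(n\cdot y)y-\frac12(1+|y|^2)n$, which also plays a role in \cite{JP}. On $B$,
\[
Y\cdot\nabla\kappa=\frac{(n\cdot y)(1-|y|^2)}{2|y|}K'(|y|)\ge\frac12(1-|y|)K'(|y|)\ge0 .
\]
The function $K$ is absolutely continuous near $1$, so we may integrate by parts in \eqref{loc}. On a fixed fraction of $B(x,\e)$ we have $||y|-1|\ge\e/4$ and $u^{2^*}\gtrsim\e^{-N}$. By Lemma \ref{Lb},
\[
P[Y]=-\frac1{2^*}\int_B(Y\cdot\nabla\kappa)u^{2^*}+O(k^{2s+2}\e^s)\le-C^{-1}M(\e)+Ck^{2s+2}\e^s<0 .
\]

Let $\theta(\e)$ be affine, with $\theta(\e_-)=0$ and $\theta(\e_+)=1$, and consider the map
\[
(r,\e,\eta)\mapsto\Big(P[y],\ \ \theta P[y-x]+(1-\theta)P[Y],\ \ (A_0b\e^sS_k)^{-1}\Pi\mathbf P\Big).
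\]
By Lemma \ref{Lh}, its last component is $\Pi\nabla\cE(\eta)+o(1)$. In view of the signs above, the linear homotopy to $(1-r,\ 2\e-\e_--\e_+,\ \Pi\nabla\cE(\eta))$ has no zero on the boundary. So the map has a zero, and $\eta\to\eta^*$ along these zeros.

Put $t'=(r^2-1)/(2r)$. The field $Y-t'y$ vanishes at $x$, and its derivative there is $(r-t')\mathrm{Id}$. At a zero of our map, $P$ vanishes on the fields $\theta(y-x)+(1-\theta)(Y-t'y)$ and $\e y$. Their profiles are $z$ and $(1,0,\dots,0)$, so Proposition \ref{Pc} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We first show that $\gamma\to0$. For $N\ge5$ this is part of the definition. Let $N=3$ or $4$. Letting $|y|\to\infty$ in $u=G(Ku^p)$ and $u=(1+o(1))W$ gives $\int Ku^p=(1+o(1))\sum_i\int U_i^p$. The balls $B(x_i,T\e)$ already carry a fraction at least $1-CT^{-2}-o(1)$ of this mass. Since $K\ge0$, and $K\ge\frac12$ near $1$, we get
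\[
\int_{1/k\le\rho\le\delta}W^p=o(k\e^{s/2})
\]
for a small fixed $\delta$. In this region $W\gtrsim k\e^{s/2}\rho^{1-s}$, by the part \eqref{size} of Lemma \ref{LW}, which needs only $k\e\to0$. So the integral is $\gtrsim(k\e^{s/2})^p\int_{1/k}^\delta t^{(1-s)p+s}dt\asymp k\e^{s/2}\gamma^2$. Hence $\gamma\to0$.

Thus (A) holds, $u$ is close to $W$, and all $P_i[Y]$ vanish. By \eqref{loc} and Lemma \ref{Lb}, uniformly in $i$,
\begin{equation}\label{bal}
-\int_{B_i}\kappa u^p\cD_{y-x_i}u\asymp\e^sS_k,
\end{equation}
and in particular the left side is positive. Write $t=r-1$.

(i) If $t=O(\e)$ and $|\kappa|\lesssim||y|-1|^s$, then \eqref{dom} bounds the left side of \eqref{bal} by $C\e^s+o(\e^sS_k)$. This is impossible, since $S_k\to\infty$. In particular, $(\mathbf H_m)$ forces $m<s$.

Now let $N=3$ and $\tau=t/\e$. By \eqref{bal} and Lemma \ref{LK}, $\e S_k\lesssim\e^m$. Then $P_i[\e n_i]=0$ gives $f_1(\tau)\to0$, so $\tau\to0$. Now \eqref{bal} gives $\e^m\asymp\e S_k$, that is, $\gamma\asymp k^2(k\log k)^{-1/(1-m)}$. As $\gamma\to0$, we must have $m\ge\frac12$.

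(ii) We integrate by parts in \eqref{bal}. We do the same in the identity $\int\kappa u^p\cD_yu=0$, with a fixed cut-off near $|y|=1$. By \eqref{small} and \eqref{tail},
\begin{equation}\label{two}
-\int_{B_i}(y-x_i)\cdot\nabla K\,u^{2^*}\asymp\e^sS_k,\qquad\sum_i\int_{B_i}|y|K'(|y|)u^{2^*}=o(k\e^sS_k).
\end{equation}
If $K'$ had the same sign on both sides of $1$, the second relation would contradict the sum of the first ones. So $1$ is a local extremum of $K$.

Next we show that $t=O(\e)$. Otherwise $|t|/\e\to\infty$ along a subsequence. Put $q=\min\{m-1,N-\frac32\}$. Where $|y-x_i|\le|t|/2$, the function $K'$ has a fixed sign and size $\asymp|t|^{m-1}$. On the rest of $B_i$ we have $|K'|\lesssim|y-x_i|^q$. By \eqref{dom}, this rest contributes $o(\e^q)+o(\e^sS_k)$ to each term of the sum in \eqref{two}. Now $\e^q\le|t|^{m-1}$ if $q=m-1$, and $\e^q=o(\e^s)$ otherwise. Hence $|t|^{m-1}+\e^q=o(\e^sS_k)$. But then the first integral in \eqref{two} is
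\[
O(\e|t|^{m-1}+\e^{q+1})+o(\e^sS_k)=o(\e^sS_k),
\]
a contradiction. So $t=O(\e)$, and (i) gives $m<s$.

Finally, the radial component of $y-x_i+\frac try$ equals $|y|-1+O((\e+|y-x_i|)^2)$. Combining the two relations in \eqref{two} and using \eqref{dom}, we get
\[
\sum_i\int_{B_i}(1-|y|)K'(|y|)u^{2^*}\ge-Ck\e^{m+1}.
\]
At a local minimum of $K$ the left side would be at most $-C^{-1}k\e^m$. So $1$ is a local maximum.
\end{proof}

\appendix

\section{Expansions for the Pohozaev functionals}\label{AA}

In this appendix (A) holds and $u$ is close to $W$. For a conformal Killing field $Y$, the function $\dv Y$ is affine and $u^p\cD_Yu=\dv(Yu^{2^*})/2^*$. Integration by parts gives the Pohozaev identity
\begin{equation}\label{loc}
P_i[Y]=\int_{B_i}\kappa u^p\cD_Yu+\cB_i[Y],
\end{equation}
where
\[
\cB_i[Y]=\int_{\partial B_i}\Big[(Y\cdot\nu)\Big(\frac{|\nabla u|^2}2-\frac{u^{2^*}}{2^*}\Big)-\partial_\nu u\,\cD_Yu+\frac s{4N}u^2\partial_\nu\dv Y\Big].
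\]
We apply the same identity on large balls and use $u=O(|y|^{-s})$, $\nabla u=O(|y|^{-s-1})$. Since $K$ is radial, we obtain
\begin{equation}\label{glob}
\int_{\R^N}E(u)\cD_yu=\int_{\R^N}\kappa u^p\cD_yu,\qquad\int_{\R^N}E(u)\,R\cdot\nabla u=0\quad\text{for every rotation field }R .
\end{equation}
By Lemmas \ref{LW} and \ref{Lgrad}, on $B_i$ we have
\begin{equation}\label{dom}
u^{2^*}+(\e+|y-x_i|)u^p|\nabla u|\lesssim U_i^{2^*}+(\e^{s/2}S_k)^{2^*},
\end{equation}
and by \eqref{small} the last term has integral $o(\e^sS_k)$ over $B_i$. We shall compare $u$ with
\[
H(y)=\alpha\sum_i\e_i^{s/2}|y-x_i|^{-s}.
\]

\begin{lemma}\label{Lb}
Let $A_0=\frac12s^2\alpha^2|\mathbb S^{N-1}|$. Then
\[
\cB_i[y-x_i]=A_0\sum_{i'\ne i}\frac{(\e_i\e_{i'})^{s/2}}{|x_i-x_{i'}|^s}+o(\e^sS_k)\asymp\e^sS_k,\qquad\cB_i[\e_in_i]=o(\e^sS_k).
\]
Under {\rm(B)}, the first quantity equals $(A_0+o(1))\e_i^sS_k$. For a conformal Killing field with bounded coefficients, $\cB_i[Y]=O(k^{2s+2}\e^s)$.
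\end{lemma}

\begin{proof}
On $\partial B_i$, Lemmas \ref{LW} and \ref{Lgrad} give
\[
|H|\lesssim\e^{s/2}S_k,\quad u-H=o(\e^{s/2}S_k),\quad|\nabla H|\lesssim\e^{s/2}k^{s+1},\quad\nabla u-\nabla H=o(\e^{s/2}k^{s+1}).
\]
The area of $\partial B_i$ is $\asymp k^{-s-1}$. With \eqref{small}, this gives the last assertion and $\cB_i[\e_in_i]=O(k\e\cdot\e^sS_k)$.

The same bounds show that, up to $o(\e^sS_k)$, we may drop $u^{2^*}$ in $\cB_i[y-x_i]$ and replace $u$ by $H$. As $H$ is harmonic in $B_i\setminus\{x_i\}$, the resulting integral does not depend on the radius of the sphere. Write $H=\beta_i|y-x_i|^{-s}+H_i$ with $\beta_i=\alpha\e_i^{s/2}$, and let the radius tend to $0$. The terms in $\beta_i^2$ cancel, and the limit is $\frac12s^2|\mathbb S^{N-1}|\beta_iH_i(x_i)$. This is the stated sum.

The centres on the circle of $x_i$ contribute $A_0\e_i^sS_k\,r_l^{-s}(1-|h_l|^2)^{-s/2}$. The others contribute a positive amount that is $O(\e^sS_k)$. Under (B) this amount is $O(\e^sw(b))=o(\e^sS_k)$, with $w$ as in \eqref{w}.
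\end{proof}

\begin{lemma}\label{LK}
Assume $(\mathbf H_m)$ with $m<N$, and let $|x_i|=1+\tau\e_i$ with $\tau$ bounded. Put $f_a(\tau)=-c_0\int|\tau+z_1|^mU^pZ_a\,dz$ for $a=0,1$. Then
\begin{align*}
\int_{B_i}\kappa u^p\cD_{y-x_i}u&=-\e_i^m(f_0(\tau)+o(1))+o(\e^sS_k),\\
\int_{B_i}\kappa u^p\cD_{\e_in_i}u&=-\e_i^m(f_1(\tau)+o(1))+o(\e^sS_k).
\end{align*}
Moreover $f_0(0)>0$, and $\tau f_1(\tau)>0$ for $\tau\ne0$.
\end{lemma}

\begin{proof}
Put $y=x_i+\e_iz$. On $|z|\le T$ we have $\e_i^{-m}\kappa=c_0|\tau+n_i\cdot z|^m+o(1)$, and the rescaled $u$ tends to $U$ in $C^1$. By \eqref{dom}, the rest of $B_i$ contributes $O(T^{m-N}\e^m)+o(\e^sS_k)$. This proves the expansions. Next,
\[
f_0(0)=\frac{mc_0}{2^*}\int|z_1|^mU^{2^*},\qquad f_1(\tau)=\frac{c_0}{2^*}\int_{z_1>0}\big(|\tau+z_1|^m-|\tau-z_1|^m\big)\,|\partial_1U^{2^*}|,
\]
which gives the signs.
\end{proof}

\begin{lemma}\label{Lh}
Assume {\rm(A)} and {\rm(B)}, and let $u$ be given by Proposition \ref{Pred}. Then
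\[
\mathbf P_l=A_0bS_k\Big[\e_l^s\eta_l-\sum_{l'\ne l}(\e_l\e_{l'})^{s/2}\frac{\eta_l-\eta_{l'}}{|\eta_l-\eta_{l'}|^{N-1}}+o(\e^s)\Big].
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the vector field.} Fix $l$ and a unit vector $v$. Let
\[
X_j(y)=\big(-(v\cdot y'')e_j,\ (e_j\cdot y')v\big),
\]
so that $X_0=X^v$. Let $\sigma_l$ be the distance to the circle through the points $x_{lj}$. Choose a small fixed $c_1>0$ such that the other circles lie in $\{\sigma_l\ge3c_1b\}$. Let $\chi$ be a cut-off equal to $1$ for $\sigma_l\le c_1b$ and to $0$ for $\sigma_l\ge2c_1b$, with $|\nabla\chi|\lesssim1/b$.

Let $\zeta_j$ be a smooth partition of unity in the polar angle of $y'$. We take $\zeta_j=1$ within the angle $\frac{2\pi}{3k}$ of $e_j$, $\zeta_j=0$ beyond the angle $\frac{4\pi}{3k}$, and $|\nabla\zeta_j|\lesssim k$ on the support of $\chi$. Put
\[
X=\chi\sum_j\zeta_jX_j .
\]
Then $X\cdot y=0$. Moreover $X=X_j$ on $B_{(l,j)}$, and $X=0$ on the balls $B_i$ of the other circles.

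Let $\Sigma$ be the symmetric part of $DX$. Each $DX_j$ is antisymmetric. Between the directions $e_j$ and $e_{j+1}$, on the support of $\chi$, we have $|y''|\lesssim b$ and $|(e_{j+1}-e_j)\cdot y'|\lesssim k^{-2}$. Hence $|X_{j+1}-X_j|\lesssim b/k$ there, since $kb\to\infty$. It follows that
\begin{equation}\label{strain}
|\Sigma|\lesssim b\,\one_{\{\rho\ge1/k,\ \sigma_l\le2c_1b\}}+b^{-1}\one_{\{c_1b\le\sigma_l\le2c_1b\}}.
\end{equation}

\emph{Step 2: replacing $u$ by $H$.} The function $E(u)$ is $D_k$-invariant and supported in the balls $B(x_i,\e_i)$. Since $K$ is radial and $X\cdot y=0$, we have $\dv(KX)=K\dv X$ in the sense of distributions. Therefore
\[
kP_l[X^v]=\int E(u)\,X\cdot\nabla u=Q(u)+\frac1{2^*}\int Ku^{2^*}\operatorname{tr}\Sigma,
\]
where
\[
Q(u)=\int\Big(\Sigma(\nabla u,\nabla u)-\frac12|\nabla u|^2\operatorname{tr}\Sigma\Big).
\]
On the support of $\Sigma$ we have $1/k\le\rho\le\frac14$. Let $D=k\e^{s/2}\rho^{-s}$. By Lemma \ref{Lgrad} and \eqref{WD},
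\[
kP_l[X^v]=Q(H)+o(1)\int|\Sigma|D^2 .
\]
On this support $\rho\gtrsim\sigma_l+1/k$, so \eqref{strain} gives
\[
\int|\Sigma|D^2\lesssim k^2\e^s\Big(b\int_0^1\frac{t^s\,dt}{(t+1/k)^{2s}}+b^{-s}\Big)\lesssim k\e^sbS_k .
\]
In the last step we used $b^{s+1}\asymp k/S_k$.

\emph{Step 3: computing $Q(H)$.} The tensor $T=\nabla H\otimes\nabla H-\frac12|\nabla H|^2\mathrm{Id}$ is divergence free away from the centres, and the integrand of $Q(H)$ is $\dv(TX)$. Write $H=\beta_i|y-x_i|^{-s}+H_i$ as before. On a small sphere around $x_i$, the part of $T(X,\nu)$ quadratic in $\beta_i$ is a constant times $X\cdot\nu$, and its integral vanishes because $\dv X=0$ in $B_i$. The mixed part is $-s\beta_i|y-x_i|^{-s-1}X\cdot\nabla H_i$. Letting the radius tend to $0$, we find
\[
Q(H)=s|\mathbb S^{N-1}|\sum_i\beta_i\,X(x_i)\cdot\nabla H_i(x_i)=-2A_0k\sum_{i\ne(l,0)}(\e_l\e_i)^{s/2}\frac{X^v(x_l)\cdot(x_l-x_i)}{|x_l-x_i|^N}.
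\]
For $i=(l',j)$,
\[
X^v(x_l)\cdot(x_l-x_i)=r_lr_{l'}\Big[\sqrt{1-|h_{l'}|^2}\,(e_0\cdot e_j)\,v\cdot h_l-\sqrt{1-|h_l|^2}\,v\cdot h_{l'}\Big].
\]
If $l'=l$, this equals $-(\frac12+o(1))|e_0-e_j|^2\,v\cdot h_l$. These terms contribute $(A_0+o(1))k\e_l^sS_k\,v\cdot h_l$ to $Q(H)$.

If $l'\ne l$, it equals $v\cdot(h_l-h_{l'})+o(b)+O(b|e_0-e_j|^2)$. By (B), in this case
\[
|x_l-x_i|^2=(1+o(1))\big(|e_0-e_j|^2+a^2\big),\qquad a=|h_l-h_{l'}|\asymp b .
\]
The term $O(b|e_0-e_j|^2)$ contributes $O(k\e^sb\,w(b))=o(k\e^sbS_k)$. Since $a\to0$ and $ka\to\infty$, comparison with an integral gives
\[
\sum_j\big(|e_0-e_j|^2+a^2\big)^{-N/2}=(1+o(1))\frac{kI}{2\pi}a^{1-N}=(1+o(1))\frac{S_k}{2|\eta_l-\eta_{l'}|^{N-1}},
\]
by the definition of $b$. Adding the contributions proves the lemma.
\end{proof}

\section{Some basic estimates}\label{AB}

Here (A) is assumed. Put
\begin{equation}\label{w}
w(t)=\sum_{j=1}^k(t+j/k)^{-s},\qquad\ell(t)=\begin{cases}1,&N\ge4,\\ \log(2+1/t),&N=3.\end{cases}
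\end{equation}
Then $w(0)\asymp S_k$ and $w(t)\le kt^{-s}$. Moreover,
\[
k(t+1/k)^{1-s}\lesssim w(t)\lesssim k(t+1/k)^{1-s}\ell(t+1/k)\qquad\text{for }0\le t\le1 .
\]

\begin{lemma}\label{LW}
If $x_i$ is a centre nearest to $y$, then
\begin{equation}\label{size}
U_i(y)\asymp\e^{s/2}(\e+\rho)^{-s},\qquad W(y)-U_i(y)\asymp\e^{s/2}w(\rho)\lesssim\e^{s/2}S_k .
\end{equation}
Furthermore, with $D=k\e^{s/2}\rho^{-s}$,
\begin{gather}
\e^sS_k\to0,\qquad k^{-N}(\e^{s/2}S_k)^{2^*}=o(\e^sS_k),\label{small}\\
(\e+\rho)^2W^{p-1}\lesssim\e^2(\e+\rho)^{-2}+\gamma^2,\label{pot}\\
\rho W^p=o(D)\quad\text{and}\quad W^{2^*}=o(D^2)\qquad\text{for }1/k\le\rho\le1.\label{WD}
\end{gather}
\end{lemma}

\begin{proof}
For $i'\ne i$ we have $|y-x_{i'}|\asymp\rho+|x_i-x_{i'}|$. The $j$-th nearest neighbour of $x_i$ is at distance $\asymp j/k$ from it. This gives \eqref{size}, using only $k\e\to0$.

For \eqref{small}, note that $\e^2k^{-N}S_k^p\lesssim\gamma^2$. Estimate \eqref{pot} follows from $p-1=4/s$ and the bound $\e^2(t+1/k)^2w(t)^{4/s}\lesssim\gamma^2$, which is immediate from the estimates on $w$.

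For $1/k\le\rho\le1$ we have $W\lesssim\rho\,\ell(\rho)D$. Also $\rho^2\ell(\rho)^2W^{p-1}\lesssim\gamma^2$ there. This follows from \eqref{pot} if $N\ge4$, and from $W^4\lesssim\gamma^2\ell(\rho)^4$ if $N=3$. These two bounds give \eqref{WD}.
\end{proof}

\begin{lemma}\label{LG}
Uniformly for $T\ge1$,
\begin{equation}\label{kato}
G(W^p\one_{\rho\ge T\e})\le(CT^{-2}+o(1))W .
\end{equation}
Consequently $G(W^p)\lesssim W$. Every negligible $f$ has a $D_k$-invariant majorant $\bar f\ge|f|$ with $G\bar f=o(W)$ and $\int\bar f=o(k\e^{s/2})$. Moreover,
\begin{equation}\label{tail}
\int_{\rho\ge1/k}W^{2^*}=o(k\e^sS_k).
\end{equation}
\end{lemma}

\begin{proof}
Let $V_T=W^{p-1}\one_{\rho\ge T\e}$. We use the elementary ``$3G$'' inequality
\[
|y-z|^{-s}|z-x|^{-s}\le2^s|y-x|^{-s}\big(|y-z|^{-s}+|z-x|^{-s}\big).
\]
Integrate it against $V_T(z)\,dz$ and $\sum_iU_i^p(x)\,dx$. Since $W=G(\sum_iU_i^p)$, we get $G(V_TW)\lesssim\|GV_T\|_\infty W$. So it suffices to bound $GV_T$.

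Let $\sigma_l$ be the distance to the $l$-th circle. By \eqref{size},
\[
V_T\lesssim\sum_i\e^2|y-x_i|^{-4}\one_{T\e\le|y-x_i|\le1/k}+\sum_l\e^2w(\sigma_l)^{4/s}.
\]
Each term of the first sum is radial about $x_i$. Its potential is $O(T^{-2})$ everywhere. Outside $B_i$ it is $O(\mu|y-x_i|^{-s})$, where $\mu=\e^2\int_\e^{1/k}t^{N-5}dt$. The potential of the first sum is therefore $O(T^{-2}+\mu S_k)$. The product $\mu S_k$ is $O(\e k\log k)$, $O((k\e)^2|\log k\e|)$ or $O((k\e)^2)$ for $N=3$, $N=4$ or $N\ge5$ respectively. In each case it tends to $0$.

For the second sum, cover the tube $\{\sigma_l\le t\}$ by $O(1+1/t)$ balls of radius $O(t)$ spaced along the circle. This shows that $G\one_{\sigma_l\le t}\lesssim t^2\ell(t)$. As $w$ is decreasing, the layer-cake formula bounds the potential of the second sum by
\[
C\e^2\int_0^\infty t\,\ell(t)\,w(t)^{4/s}\,dt\lesssim\gamma^2 .
\]
This proves \eqref{kato}.

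On $\{\rho\le\e\}$ we have $W^p\lesssim\sum_iU_i^p$, so $G(W^p)\lesssim W$. For negligible $f$, take $\bar f=(\delta_k+C\one_{\rho\ge T_k\e})W^p$ with suitable $\delta_k\to0$ and $T_k\to\infty$. Then $G\bar f=o(W)$, and letting $|y|\to\infty$ in this bound gives $\int\bar f=o(k\e^{s/2})$. Finally, $W^p\one_{\rho\ge1/k}$ is negligible and $W\lesssim\e^{s/2}S_k$ on its support, which gives \eqref{tail}.
\end{proof}

\begin{lemma}\label{Lgrad}
Let $u$ be close to $W$. Then, uniformly in $\R^N$,
\[
|\nabla W|\lesssim\frac W{\e+\rho},\qquad\nabla(u-W)=o\Big(\frac W{\e+\rho}\Big).
\]
For $1/k\le\rho\le\frac14$ we have $u-H=o(W)$, $|\nabla H|\lesssim D$ and $\nabla u-\nabla H=o(D)$.
\end{lemma}

\begin{proof}
The bound on $\nabla W$ holds for each bubble separately. Let $\phi=u-W$. Then $f=-\Delta\phi=E(u)+Ku^p-\sum_iU_i^p$ is negligible, and $\phi=Gf$. By \eqref{pot}, $(\e+\rho)^2f=o(W)$. On the ball of radius $(\e+\rho(y))/2$ about $y$, both $W$ and $\e+\rho$ vary by bounded factors. The interior gradient estimate on this ball gives the bound on $\nabla\phi$.

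Now let $1/k\le\rho\le\frac14$. Summing over the centres, we get $|\nabla H|\lesssim D$, $|W-H|\lesssim(k\e)^2W$ and $|\nabla W-\nabla H|\lesssim(k\e)^2D$. It remains to estimate
\[
|\nabla\phi(y)|\lesssim\int|y-z|^{-s-1}|f(z)|\,dz .
\]
The ball $|z-y|\le\rho/2$ contributes $O(\rho W^p)=o(D)$, by \eqref{WD}. Next, $|y'|\ge\frac12$. So for $t\ge\rho/2$, each point lies in at most $O(kt)$ of the $k$ rotated copies of $B(y,t)$. By the invariance of $\bar f$, we get $\int_{B(y,t)}\bar f\lesssim t\int\bar f$. Summing over dyadic $t\ge\rho/2$, the rest of the integral is $O(\rho^{-s}\int\bar f)=o(D)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{CKM} H. Chen, S. Kim and M. Musso, \emph{Symmetry breaking and moduli for ancient Yamabe flows on the sphere}, arXiv:2606.22355.

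\bibitem{DMW} L. Duan, M. Musso and S. Wei, \emph{Doubling the equatorial for the prescribed scalar curvature problem on $\mathbb S^N$}, arXiv:2205.14482 (version of May 2022).

\bibitem{GGH} Y. Gao, Y. Guo and Y. Hu, \emph{Double-tower solutions for higher order prescribed curvature problem}, arXiv:2308.07945.

\bibitem{GMPY} Y. Guo, M. Musso, S. Peng and S. Yan, \emph{Non-degeneracy of multi-bump solutions for the prescribed scalar curvature equations and applications}, arXiv:2106.15423.

\bibitem{JP} W. Ji and Y. Pu, \emph{Finitely many solutions for the prescribed scalar curvature problem at the critical flatness order}, arXiv:2610.32707.

\bibitem{KW} J. Kazdan and F. Warner, \emph{Existence and conformal deformation of metrics with prescribed Gaussian and scalar curvatures}, Ann. of Math. 101 (1975), 317--331.

\bibitem{MM} M. Medina and M. Musso, \emph{Doubling nodal solutions to the Yamabe equation in $\R^n$ with maximal rank}, arXiv:2001.03548.

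\bibitem{Mo} F. R. Moulton, \emph{The straight line solutions of the problem of $n$ bodies}, Ann. of Math. 12 (1910), 1--17.

\bibitem{PWW} S. Peng, C. Wang and S. Wei, \emph{Constructing solutions for the prescribed scalar curvature problem via local Pohozaev identities}, J. Differential Equations 267 (2019), 2503--2530.

\bibitem{PWY} S. Peng, C. Wang and S. Yan, \emph{Construction of solutions via local Pohozaev identities}, J. Funct. Anal. 274 (2018), 2606--2633.

\bibitem{Re} O. Rey, \emph{The role of the Green's function in a nonlinear elliptic equation involving the critical Sobolev exponent}, J. Funct. Anal. 89 (1990), 1--52.

\bibitem{WY} J. Wei and S. Yan, \emph{Infinitely many solutions for the prescribed scalar curvature problem on $\mathbb S^N$}, J. Funct. Anal. 258 (2010), 3048--3081.

\end{thebibliography}

\end{document}
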